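\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\TS}{\mathit{TS}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\vis}{\mathit{vis}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\rtr}[1]{\xrightarrow{#1}_r}

\title{A Short Proof that Stubborn Sets Preserve Stutter-Trace Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Stubborn sets allow a model checker to skip many interleavings of a concurrent system.
Neele, Valmari and Willemse found that the classical stubborn set conditions do not guarantee stutter-trace equivalence, and repaired them with a stronger commutation condition.
We give a short, self-contained proof of their correctness theorem.
The proof rewrites words instead of paths.
The visible letters of a word carry state labels, so one equation accounts for both actions and labels.
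Only the finite prefixes of a word have to be executable, so no auxiliary infinite path is ever constructed.
This also closes a gap in the original argument for infinitely branching systems.
\end{abstract}

\section{Introduction}
A model checker that explores every interleaving of a concurrent system soon runs out of memory.
\emph{Partial-order reduction} (POR) counters this by following only some of the actions in each state, chosen for instance as an \emph{ample set}~\cite{Peled1993}, a \emph{persistent set}~\cite{Godefroid1996} or a \emph{stubborn set}~\cite{Valmari1991}.
For LTL without the next operator, the reduction is sound if the full and the reduced system are stutter-trace equivalent~\cite{BaierKatoen}.

Neele, Valmari and Willemse~\cite{NVW2019} showed that the stubborn set conditions of~\cite{Valmari1992} fall short of this, because reordering actions may alter the labels of intermediate states.
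Their main theorem~\cite[Theorem~2]{NVW2019} states that a stronger condition, called \textbf{D1'}, restores the equivalence whenever the reduced system is finite.
They prove two lemmata that transform paths, and refer to~\cite{Valmari1992} for the remainder.
A full proof appears in~\cite{NVW2021}, which first develops the theory for actions and then returns to it for state labels.

Two things make this route long.
First, the reduction conditions ensure progress in terms of visible \emph{actions}, whereas the conclusion concerns state \emph{labels}, so both must be followed through a limit construction.
Second, each step of that construction has to deliver a whole infinite path of the full system, which may take a limit construction of its own.

We keep the rule of~\cite{Valmari1992} for choosing the next action, but change the object to which it is applied.
This has three benefits:
\begin{itemize}
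\item We attach to each visible action the label of the state it leads to.
Labels then appear only in one lemma on finite paths (Lemma~\ref{lem:swap}), and the construction involves no reasoning about stuttering.
\item We represent the behaviour that remains to be mimicked by a word whose finite prefixes are executable.
The inner limit construction shrinks to one choice from a finite set (Lemma~\ref{lem:step}), and finite and infinite paths are handled together.
\item We obtain the theorem as stated in~\cite{NVW2019}, with no assumption on the branching of the full system (Theorem~\ref{thm:main}).
In that generality, the auxiliary infinite paths used in~\cite{NVW2019} need not exist.
\end{itemize}

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:counter} shows why auxiliary infinite paths are best avoided.
The proof is in Section~\ref{sec:words} and depends only on Section~\ref{sec:prelim}.
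We compare it with earlier work in Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}
We work in the setting of~\cite{NVW2019}, over a set $\Act$ of actions and a set $\AP$ of atomic propositions.

\begin{definition}
A \emph{labelled state transition system} (LSTS) $\TS=(S,\to,\hat s,L)$ consists of a set of states $S$, a relation ${\to}\subseteq S\times\Act\times S$, an initial state $\hat s\in S$ and a labelling $L:S\to 2^{\AP}$.
\end{definition}

Paths $s_0\tr{a_1}s_1\tr{a_2}\cdots$ may be finite or infinite, and are \emph{initial} if $s_0=\hat s$.
An action $a$ is \emph{enabled} in $s$ if $s\tr{a}t$ for some $t$; there may be any number of such $t$.
The actions are divided into \emph{visible} and \emph{invisible} ones.
The only requirement on this division is that $L(s)=L(t)$ whenever $s\tr{a}t$ with $a$ invisible.

\subsection{Stubborn Sets}
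\begin{definition}
Let $r:S\to 2^{\Act}$, and let $S_r$ be the set of states reachable from $\hat s$ by transitions $s\tr{a}t$ with $a\in r(s)$.
The \emph{reduced LSTS} $\TS_r$ is the restriction of $\TS$ to these states and transitions.
Its transitions are written $s\rtr{a}t$.
\end{definition}

Call $a$ a \emph{key action} in $s$ if it is enabled at the end of every finite path from $s$ that uses no action of $r(s)$.
The empty path counts, so a key action is enabled in $s$.
The conditions on $r$ are the following, where all but the last are imposed on every state $s$.
\begin{description}
\item[D1'] Suppose that $s\tr{a_1}s_1\tr{a_2}\cdots\tr{a_n}s_n\tr{a}t$, with $a\in r(s)$ and no $a_i$ in $r(s)$.
Then there is a path $s\tr{a}s'_0\tr{a_1}s'_1\tr{a_2}\cdots\tr{a_n}s'_n=t$.
If $a$ is invisible, this path can be chosen such that $s_i\tr{a}s'_i$ for $1\le i\le n$.
\item[D2w] If some action is enabled in $s$, then some member of $r(s)$ is a key action in $s$.
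\item[V] If some visible member of $r(s)$ is enabled in $s$, then every visible action belongs to $r(s)$.
\item[I] If some invisible action is enabled in $s$, then some invisible member of $r(s)$ is a key action in $s$.
\item[L] Each cycle of $\TS_r$ visits, for each visible action $a$, a state $t$ with $a\in r(t)$.
\end{description}

\begin{definition}
The function $r$ is a \emph{weak stubborn set} if it satisfies \textbf{D1'}, \textbf{D2w}, \textbf{V}, \textbf{I} and \textbf{L}.
\end{definition}

For a \emph{strong stubborn set}, \textbf{D2w} is replaced by two conditions: $r(s)$ has an enabled member if any action is enabled in $s$ (\textbf{D0}), and all its enabled members are key actions (\textbf{D2}).
These imply \textbf{D2w}, so it suffices to treat weak stubborn sets.
The classical condition \textbf{D1} is \textbf{D1'} without its last sentence.

\subsection{Stutter Equivalence}
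\begin{definition}
The \emph{no-stutter trace} of a path $s_0\tr{a_1}s_1\tr{a_2}\cdots$ is obtained from $L(s_0)L(s_1)\cdots$ by dropping each label that equals its predecessor.
Two paths are \emph{stutter equivalent} if they have the same no-stutter trace and are both finite or both infinite.
Two LSTSs are \emph{stutter-trace equivalent} if each initial path of either one is stutter equivalent to an initial path of the other.
\end{definition}

\section{Counter-Example to Infinite Commutation}
\label{sec:counter}
According to~\cite[Lemma~2]{NVW2019}, if an infinite path from $s$ has actions $a_1a_2\cdots$, none of them in $r(s)$, then there is also a path from $s$ with actions $k\,a_1a_2\cdots$, for some $k\in r(s)$.
The proof selects the states of the new path one by one, each time appealing to the finiteness of $S_r$.
However, the states that follow $a_1,a_2,\dots$ need not lie in $S_r$, and the claim can fail if $\TS$ is infinitely branching.

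\begin{figure}
\centering
\begin{tikzpicture}[->,>=stealth,auto,semithick,
  st/.style={draw,circle,inner sep=1pt,minimum size=6mm}]
\node[st] (s) at (0,1.8) {$\hat s$};
\node[st] (c) at (4,1.8) {$c$};
\node[st] (d) at (0,0) {$d$};
\node (more) at (2.1,0) {$\cdots$};
\node[st] (n2) at (3.4,0) {$2$};
\node[st] (n1) at (4.7,0) {$1$};
\node[st] (n0) at (6,0) {$0$};
\draw[-,dotted,rounded corners] (1.6,-1.4) rectangle (6.6,0.6);
\draw (-0.8,1.8) -- (s);
\draw (c) -- node {$k$} (4,0.6);
\draw (d) -- node {$b$} (1.6,0);
\path (s) edge node {$b$} (c)
      (s) edge node {$k$} (d)
      (c) edge[loop right] node {$b$} (c)
      (d) edge[loop left] node {$k$} (d)
      (more) edge node {$b$} (n2)
      (n2) edge node {$b$} (n1)
      (n1) edge node {$b$} (n0)
      (n2) edge[loop below] node {$k$} (n2)
      (n1) edge[loop below] node {$k$} (n1)
      (n0) edge[loop below] node {$k$} (n0);
\end{tikzpicture}
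\caption{An LSTS in which $b^\omega$ can be executed from $\hat s$, but $kb^\omega$ cannot.
An arrow into the box stands for a transition to every $n\in\mathbb N$.}
\label{fig:counter}
\end{figure}

In Figure~\ref{fig:counter}, give all states the same label, let $b$ and $k$ be invisible, and put $r(s)=\{k\}$ for all $s$.
As $k$ is enabled everywhere, \textbf{D2w} and \textbf{I} hold, while \textbf{V} and \textbf{L} are vacuous.
For \textbf{D1'}, consider a path with actions $b^mk$, where $m\ge1$, that ends in $n$.
If it starts in $\hat s$ or in $c$, it is matched by
\[
\hat s\tr{k}d\tr{b}n+m-1\tr{b}\cdots\tr{b}n
\qquad\text{or}\qquad
c\tr{k}n+m\tr{b}\cdots\tr{b}n,
\]
respectively, and $c$ has the required $k$-transitions.
If it starts elsewhere, the $k$-loops provide the match.
So $r$ is a weak stubborn set, and $S_r=\{\hat s,d\}$ is finite.
Nevertheless, $k$ cannot be put in front of the initial path with actions $b^\omega$, because every $b$-path from $d$ is finite.

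What does survive is that $d$ can execute every \emph{finite prefix} of $b^\omega$.
This turns out to be all that a correctness proof needs.

\section{From Paths to Words}
\label{sec:words}
We first move the relevant state labels onto the transitions.

\begin{definition}
The \emph{event} of a transition $s\tr{a}t$ is $a$ if $a$ is invisible, and the pair $(a,L(t))$ if $a$ is visible.
A \emph{word} is a finite or infinite sequence of events, and the word of a path lists the events of its transitions.
\end{definition}

We say that an event is visible, or is in $r(s)$, when its action is.
Erasing the invisible events from a word $w$ gives $\vis(w)$, and $\vis(\pi)$ stands for $\vis(w)$ if the path $\pi$ has word $w$.
Labels change only at visible transitions, and there the event records the new label.
Therefore:
\begin{equation}
\label{eq:obs}
\text{initial paths $\pi,\rho$ with $\vis(\pi)=\vis(\rho)$ have the same no-stutter trace.}
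\end{equation}
For a finite word $u$, we write $s\tr{u}t$ if some path from $s$ to $t$ has word $u$.
If there is such a $t$, then $s$ \emph{can execute} $u$.

\begin{definition}
A state \emph{admits} a word $w$ if it can execute every finite prefix of $w$ in $\TS$.
\end{definition}

\subsection{Correctness}
\label{sec:correctness}
In the two lemmata below, $r$ is a weak stubborn set and $S_r$ is finite.
The first lemma says that \textbf{D1'} commutes events, and not merely actions.

\begin{lemma}
\label{lem:swap}
Let $e$ be an event in $r(s)$ and $u$ a finite word with no event in $r(s)$.
If $s\tr{ue}t$, then $s\tr{eu}t$ and $\vis(ue)=\vis(eu)$.
\end{lemma}
\begin{proof}
Let $s\tr{a_1}s_1\cdots\tr{a_n}s_n\tr{a}t$ have word $ue$, and take the path $s\tr{a}s'_0\tr{a_1}\cdots\tr{a_n}s'_n=t$ given by \textbf{D1'}.

If $a$ is invisible, then $s_i\tr{a}s'_i$ yields $L(s_i)=L(s'_i)$ for $1\le i\le n$, so the new path has word $eu$.
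If $a$ is visible, then, as it is enabled in $s$, all $a_i$ are invisible by \textbf{V}.
Their events thus carry no labels and $L(s'_0)=L(t)$, so again the new path has word $eu$.
In both cases one of $\vis(e)$ and $\vis(u)$ is empty, whence $\vis(ue)=\vis(eu)$.
\qed
\end{proof}

\begin{lemma}
\label{lem:step}
Let $s\in S_r$ admit a non-empty word $w$.
Then there are a transition $s\rtr{e}s'$ and a word $w'$ admitted by $s'$ such that $\vis(w)=\vis(ew')$ and either
\begin{enumerate}
\item[(i)] $e$ is the first event of $w$ in $r(s)$, and $w'$ is $w$ without this occurrence; or
\item[(ii)] no event of $w$ is in $r(s)$, and $w'=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w$ has an event in $r(s)$, write $w=uex$ with $e$ the first such event, and let $w'=ux$.
For every finite prefix $y$ of $x$, the state $s$ can execute $uey$, and hence $euy$ by Lemma~\ref{lem:swap}.
That lemma also gives $\vis(w)=\vis(ew')$.

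Otherwise, the first action of $w$ is enabled in $s$ and lies outside $r(s)$.
Then $r(s)$ contains an invisible key action $e$: by \textbf{I} if that first action is invisible, and by \textbf{D2w} and \textbf{V} if it is visible.
Let $w'=w$, so that $\vis(w)=\vis(ew')$.
For every finite prefix $y$ of $w$, the state $s$ can execute $ye$, since $e$ is a key action, and hence $ey$ by Lemma~\ref{lem:swap}.

In both cases, each finite prefix of $w'$ can be executed by some $e$-successor of $s$.
These successors lie in $S_r$, so there are finitely many.
If each of them failed to execute some finite prefix of $w'$, all of them would fail on the longest of these prefixes.
So one of them admits $w'$.
\qed
\end{proof}

Iterating Lemma~\ref{lem:step} proves the result stated as Theorem~2 in~\cite{NVW2019}.

\begin{theorem}
\label{thm:main}
Let $\TS$ be an LSTS and $r$ a weak or strong stubborn set (with condition \textbf{D1'}) such that $S_r$ is finite.
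Then $\TS$ and $\TS_r$ are stutter-trace equivalent.
\end{theorem}
\begin{proof}
Every initial path of $\TS_r$ is an initial path of $\TS$.
Conversely, let $\pi$ be an initial path of $\TS$.
Its word $w_0$ is admitted by $s_0=\hat s$.
As long as $w_i$ is non-empty, apply Lemma~\ref{lem:step} to $s_i$ and $w_i$ to obtain $s_i\rtr{e_i}s_{i+1}$ and $w_{i+1}$.
These transitions form an initial path $\rho$ of $\TS_r$, and at every stage
\begin{equation}
\label{eq:inv}
\vis(\pi)=\vis(e_0\cdots e_{i-1})\,\vis(w_i).
\end{equation}
Hence $\vis(\rho)$ is a prefix of $\vis(\pi)$.

Suppose it is a proper prefix.
Then $\vis(\rho)$ is finite and no $\vis(w_i)$ is empty.
So $\rho$ is infinite and, from some stage on, all $e_i$ are invisible and all $w_i$ have the same first visible event $v$.
From that stage on, the position of the first $v$ in $w_i$ never increases.
It decreases whenever $v$ is in $r(s_i)$, for then case~(i) applies and the deleted event $e_i$, being invisible, comes strictly before $v$.
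By \textbf{L} this happens infinitely often, as every suffix of $\rho$ contains a cycle.
A position cannot decrease for ever, so $\vis(\rho)=\vis(\pi)$.

If $\pi$ is infinite, then so is every $w_i$, and hence so is $\rho$.
If $\pi$ is finite, replace $\rho$ by a finite prefix that contains all its visible events.
By~\eqref{eq:obs}, $\pi$ and $\rho$ are stutter equivalent.
\qed
\end{proof}

\begin{example}
For the initial path with word $b^\omega$ in Figure~\ref{fig:counter}, case~(ii) applies at every stage.
We get $w_i=b^\omega$ for all $i$ and $\rho=\hat s\rtr{k}d\rtr{k}d\rtr{k}\cdots$.
The construction proceeds because $d$ admits $b^\omega$, even though no path from $d$ has that word.
\qed
\end{example}

\subsection{Variants}
\label{sec:variants}
The proof of Theorem~\ref{thm:main} is now complete.
We add three remarks to show that it also covers other formulations of the result.

\paragraph{Complete paths.}
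In~\cite{NVW2021}, the equivalence compares only those initial paths that are infinite or end in a deadlock.
Infinite paths were treated above, and by \textbf{D2w} a deadlock of $\TS_r$ is a deadlock of $\TS$.
What remains is the classical induction for deadlocks, applied to events.
Let $s\in S_r$ and $s\tr{w}t$, with $t$ a deadlock of $\TS$ and $w$ non-empty.
Some event of $w$ is in $r(s)$, since otherwise the key action given by \textbf{D2w} would be enabled in $t$.
Write $w=uex$ with $e$ the first such event.
Lemma~\ref{lem:swap} gives $s\rtr{e}s'\tr{ux}t$ and $\vis(w)=\vis(eux)$.
By induction on the length of $w$, there is a path $\rho$ from $s$ to $t$ in $\TS_r$ with $\vis(\rho)=\vis(w)$.

\paragraph{Visible actions.}
The equation $\vis(\rho)=\vis(\pi)$ also says that $\rho$ and $\pi$ perform the same visible actions in the same order.
If only this is wanted, one may take $L$ to be constant, keeping the set of visible actions.
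The last sentence of \textbf{D1'} served only to derive $L(s_i)=L(s'_i)$, and is then not needed.
So the same proof shows that the classical condition \textbf{D1} suffices for preserving sequences of visible actions.

\paragraph{Infinite reduced LSTSs.}
We used the finiteness of $S_r$ twice: to bound the number of $e$-successors, and to find cycles in $\rho$.
The proof therefore applies to an infinite $\TS_r$ as well, under two assumptions.
Each state of $\TS_r$ must have finitely many successors in $\TS_r$ per action, and \textbf{L} must hold for the infinite paths of $\TS_r$ in place of its cycles.

\section{Related Work}
\label{sec:related}
The outline of our proof is due to Valmari~\cite[Construction~1]{Valmari1992}: bring the first stubborn action forward, insert an invisible key action if there is none, and use the cycle condition to rule out endless postponement.
The deadlock induction of Section~\ref{sec:variants} is also his; see~\cite{Valmari1991} and~\cite[Section~3.2]{NVW2021}.

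The closest works are those of Neele, Valmari and Willemse~\cite{NVW2019,NVW2021}, to whom \textbf{D1'} and Theorem~\ref{thm:main} are due.
The case distinction in our Lemma~\ref{lem:swap} is that of~\cite[Lemma~1]{NVW2019}, but we draw a sharper conclusion from it: the individual events are unchanged.
Stutter equivalence of successive stages does not by itself pass to the limit, and still has to be combined with the progress of visible actions.
With events, the single equation~\eqref{eq:inv} does both jobs.
Our Lemma~\ref{lem:step} finds the invisible key action as in~\cite[Lemma~2]{NVW2019}.
Its choice of a successor is the familiar step from the proof of K\"onig's lemma.
In~\cite{NVW2019}, that step is repeated infinitely often to insert one key action; here it is taken once, and only among states of $\TS_r$.
The example of Section~\ref{sec:counter} concerns the lemma as stated in the preprint~\cite{NVW2019}, and we do not claim that the later versions share the gap.

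Recording state information on transitions is a standard device, found for instance in the translations of De Nicola and Vaandrager~\cite{DeNicola1995} and in the combined state-based and action-based semantics of Hansen, Virtanen and Valmari~\cite{Hansen2003}.
Within POR, Bene\v{s} et al.~\cite{Benes2011} use an equivalence that observes both visible actions and state labels.
Our contribution is to use such letters, together with words that are only required to be admitted, as the invariant of the stubborn set construction.

For ample sets, there are textbook proofs~\cite{BaierKatoen} and a machine-checked proof by Brunner and Lammich~\cite{Brunner2018}.
These assume deterministic actions and a global independence relation, neither of which is available in Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conclusion}
The correctness of stubborn sets with \textbf{D1'} follows from a commutation lemma for finite words, a choice among finitely many successors and a descent on the position of one letter.
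The only infinite path that is built is the one that the theorem asks for, which is why the branching of the full system plays no role.
The authors of~\cite{NVW2019} advocate checking POR theory in a proof assistant, and the argument of Section~\ref{sec:correctness} may be a convenient starting point for that.

\end{document}
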